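\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\di}{{\boldsymbol{\delta}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{{\rm H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Co}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Time-dependent attractors for wave equations]
{Time-dependent attractors for wave equations.\\
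Optimal regularity in a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conti, Pata and Temam proved that the wave equation
$\eps(t)u_{tt}+\alpha u_t-\Delta u+f(u)=g$, with $f$ of critical growth,
has an invariant time-dependent global attractor of optimal regularity.
We give a short proof of their theorem, with no auxiliary evolution problems,
no splitting of $f$ and no bootstrap.
The equation is tested through the Yosida approximation of $-\Delta$, which obeys the chain
rule up to a quadratic error. The resulting differential inequality
yields compactness and regularity together, under slightly weaker hypotheses.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent
Dissipative hyperbolic equations do not regularize their initial data, and so
compactness and smoothness can only appear asymptotically.
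A model case is the damped wave equation
\begin{equation}
\label{MP}
\begin{cases}
\eps(t) u_{tt}+\alpha u_t-\Delta u+f(u)=g,\\
u_{|\partial\Omega}=0,
\end{cases}
\end{equation}
where $\Omega\subset\R^3$ is a smooth bounded domain and $\eps$ is positive and decreasing.
The function $f$ may grow cubically. This rate is critical, in that
$u\mapsto f(u)$ is continuous from $H_0^1(\Omega)$ to $L^2(\Omega)$, but in general not compact.
Since the energy norm involves $\eps(t)$, the natural setting is that of processes on
time-dependent spaces, as in Di Plinio, Duane and Temam \cite{DDT}.
The main result of Conti, Pata and Temam \cite[Theorem 11.1]{CPT} is that \eqref{MP}
has an invariant time-dependent global attractor, on which
$$\int_\Omega|\Delta u|^2\,\dd x+\eps(t)\int_\Omega|\nabla u_t|^2\,\dd x$$
is bounded independently of $t$.

The proof in \cite{CPT} follows a scheme developed for constant $\eps$
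(see \cite{ACH,BV,GP,ZEL}). One splits $f$ into two parts, and the equation into two
problems accordingly. The first solution decays, and the second gains one third of a derivative.
This produces the attractor. A further pair of problems, with data on the attractor,
then supplies the remaining two thirds.

Other routes are known. The energy method \cite{BAL} and the method of contractive functions
(see \cite{MYZ} for time-dependent spaces) give compactness, but not regularity.
The abstract criterion of \cite{CP} dispenses with uniform-in-time estimates, but starts from a
decomposition of the equation. Quasi-stability \cite{CL}, applied to \eqref{MP} in \cite{LY},
goes through a stabilization estimate for differences of solutions.
The shortest proof of optimal regularity we know of, and the closest to ours, is due to Pata and Zelik
\cite{PZ}. It is written for constant $\eps$ and assumes $f'$ bounded below, which excludes
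some nonlinearities allowed in \cite{CPT}, such as $f(s)=s(2+\sin s)$.
There the bootstrap is avoided by comparing $u$ with the solution $w$ of an auxiliary nonlinear
wave equation. Beyond the basic energy estimates for $u$, four more are needed:
an energy bound for $w$, an integral bound for $w_t$, the decay of $u-w$,
and a higher-order bound for $w$.

Here a single estimate, on $u$ itself, takes their place. For $h>0$, let
$J=(I-h\Delta)^{-1}$, and let $B=-\Delta J$ be the Yosida approximation of $-\Delta$.
Being bounded, $B$ can be applied to any finite-energy solution.
The key observation is that, on bounded subsets of $H_0^1(\Omega)$ and uniformly in $h$,
\begin{equation}
\label{key}
\|Bf(u)-f'(u)Bu\|_{L^2}\leq C\|B^{1/2}u\|_{H^1_0}^2.
\end{equation}
It follows that the energy of $B^{1/2}u$, after a time $T$, is at most $Ch^{-1}\e^{-\omega T}+C$
for some $\omega>0$.
But this energy is exactly the higher-order energy of $Ju$ plus $h^{-1}$ times the energy of $u-Ju$.
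Taking $h=\e^{-\omega T}$, we see that the solution is exponentially close to a fixed ball of
the regular space.

The remaining ingredients are classical. The shifted variable $u_t+\delta u$ is used as in \cite{TEM}.
The critical term is moved inside the time derivative, and the error is controlled by the dissipation
integral, as in \cite{BV,CPT,PZ}. The energy of $B^{1/2}u$ is a quadratic version of Peetre's
$K$-functional \cite{BL}, and a frequency-weighted energy whose threshold is
chosen last is familiar from the $I$-method \cite{CKSTT}.
We have not found \eqref{key}, or this use of it, in the literature.

\subsection*{Plan of the paper}
Section \ref{sec-abs} contains the abstract facts on attractors, and Section \ref{sec-eq} the
hypotheses. In Sections \ref{sec-prel}--\ref{sec-absorb} we derive the standard
energy estimates, so that no result of \cite{CPT} has to be assumed.
The new argument is in Section \ref{sec-main}, where the main Theorem \ref{MAIN} is stated and proved.
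%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Abstract Framework}
\label{sec-abs}

\noindent
We adopt the terminology of \cite{CPT}. Given normed spaces $X_t$, $t\in\R$, a \emph{process} consists of maps
$U(t,\tau):X_\tau\to X_t$, $t\geq\tau$, such that $U(\tau,\tau)=I$ and
$U(t,s)U(s,\tau)=U(t,\tau)$ for $t\geq s\geq\tau$.
It is \emph{$T$-closed}, for some $T>0$, if every map $U(t,t-T)$ has closed graph.
A process made of continuous maps is clearly $T$-closed.

\subsection*{Notation}
We write $\BB_t(R)$ for the closed ball of $X_t$ of radius $R$ about zero, and
$$\di_t(Y,Z)=\sup_{y\in Y}\,\inf_{z\in Z}\,\|y-z\|_{X_t},\quad Y,Z\subset X_t.$$

\begin{definition}
A family $\mathfrak K=\{K_t\}_{t\in\R}$ of nonempty sets $K_t\subset X_t$ is \emph{uniformly bounded} if
$K_t\subset\BB_t(R)$ for some $R$ independent of $t$. It is \emph{pullback attracting} if, in addition,
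$$\lim_{\tau\to-\infty}\di_t(U(t,\tau)\BB_\tau(R),K_t)=0,\quad\forall t\in\R,\ \forall R>0.$$
\end{definition}

\begin{definition}
Let $\KK$ be the collection of all pullback attracting families of compact sets, ordered by inclusion
at each time. Its least element $\mathfrak A=\{\cA_t\}_{t\in\R}$, if there is one,
is the \emph{time-dependent global attractor}. It is \emph{invariant} if
$U(t,\tau)\cA_\tau=\cA_t$ whenever $t\geq\tau$.
\end{definition}

The next statement combines Theorems 4.2 and 5.6 of \cite{CPT} (see \cite{CCP} for semigroups).
The proof is a condensed form of the $\omega$-limit argument given there.

\begin{proposition}
\label{p-abs}
If $\KK\neq\emptyset$, the time-dependent global attractor exists.
If the process is also $T$-closed, the attractor is invariant.
\end{proposition}

\begin{proof}
Call $U(t,\tau_n)x_n$ a \emph{pullback sequence} if $\tau_n\to-\infty$ and
$\sup_n\|x_n\|_{X_{\tau_n}}<\infty$. Let $W_t$ be the set of limits of the convergent pullback sequences in $X_t$.
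For any $\mathfrak K\in\KK$, a pullback sequence approaches the compact set $K_t$.
Hence $W_t\subset K_t$, and every pullback sequence has a subsequence converging to a point of $W_t$.
In particular, none of them stays at a positive distance from $W_t$, so $\{W_t\}_{t\in\R}$
is pullback attracting. Thus the closures $\cA_t=\overline{W_t}$ form the least element of $\KK$.

Assume now $T$-closedness, and let $y=\lim U(t,\tau_n)x_n\in W_t$. Along a subsequence,
$U(t-T,\tau_n)x_n\to x\in W_{t-T}$, and then $y=U(t,t-T)x$. By iteration,
$$W_t\subset U(t,t-nT)W_{t-nT},\quad\forall t\in\R,\ \forall n\in\N.$$
Therefore any sequence in $U(t,\tau)W_\tau$ is a pullback sequence, as its $n$th term lies in
$U(t,\tau-nT)W_{\tau-nT}$. This gives $\overline{U(t,\tau)W_\tau}\subset W_t$, and
the case $\tau=t$ shows that $W_t=\cA_t$. Finally, if $t-nT\leq\tau\leq t$,
\[
\cA_t\subset U(t,\tau)U(\tau,t-nT)\cA_{t-nT}\subset U(t,\tau)\cA_\tau\subset\cA_t.\qedhere
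\]
\end{proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Wave Equation}
\label{sec-eq}

\noindent
On a smooth bounded domain $\Omega\subset\R^3$, let $A=-\Delta$ have domain
$H^2(\Omega)\cap H_0^1(\Omega)$, and call $\lambda_1>0$ its first eigenvalue.
Given $\alpha>0$, $g\in L^2(\Omega)$ and $\tau\in\R$, we study the problem
\begin{equation}
\label{P}
\begin{cases}
\eps u_{tt}+\alpha u_t+Au+f(u)=g,\quad t>\tau,\\
\{u(\tau),u_t(\tau)\}=z.
\end{cases}
\end{equation}

\subsection{Conditions on $\boldsymbol{\eps}$}
We assume that $\eps\in\Co^1(\R)$ and, for some $L>0$,
\begin{equation}
\label{h-eps}
0<\eps(t)\leq L,\qquad \eps'(t)\leq0,\qquad\forall t\in\R.
\end{equation}

\subsection{Conditions on $\boldsymbol{f}$}
We assume that $f\in\Co^2(\R)$, $f(0)=0$ and, for some $c\geq0$,
\begin{align}
\label{h-growth}
&|f''(s)|\leq c(1+|s|),\quad\forall s\in\R,\\
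\label{h-diss}
&\liminf_{|s|\to\infty}\frac{f(s)}{s}>-\lambda_1.
\end{align}

\begin{remark}
All these conditions are among those of \cite{CPT}. That paper also takes $\eps$ vanishing at $+\infty$
and $\eps'$ bounded. Moreover, to simplify the construction of the absorbing set, it imposes in Section 8.3 an
inequality between $f(u)u$ and the primitive of $f$. None of the three is needed here.
\end{remark}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec-prel}

\subsection{The functional setting}
The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $\HH=L^2(\Omega)$.
For $\sigma=0,1,2$, let $\HH_\sigma$ be the domain of $A^{\sigma/2}$, with norm
$\|u\|_\sigma=\|A^{\sigma/2}u\|$. We use the Sobolev embeddings
$$\HH_1\subset L^6(\Omega),\qquad \HH_2\subset W^{1,6}(\Omega)\subset L^\infty(\Omega).$$
The phase space $X_t=\cH_t=\HH_1\times\HH$ and the regular space $\cH^1_t=\HH_2\times\HH_1$
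are normed by
$$\|\{a,b\}\|_{\cH_t}^2=\|a\|_1^2+\eps(t)\|b\|^2,\qquad
\|\{a,b\}\|_{\cH^1_t}^2=\|a\|_2^2+\eps(t)\|b\|_1^2.$$
The closed ball of $\cH_t^1$ of radius $R$ about zero is a compact subset of $\cH_t$, contained in
$\BB_t(R/\sqrt{\lambda_1})$. By a \emph{solution} we always mean a weak solution that is
continuous with values in $\HH_1$ and continuously differentiable with values in $\HH$.

\subsection{The nonlinearity}
Let $\|u\|_1,\|w\|_1\leq r$. By \eqref{h-growth} and the H\"older inequality
with three factors in $L^6(\Omega)$,
\begin{equation}
\label{f1}
\|[f'(u)-f'(w)]v\|\leq C\|u-w\|_1\|v\|_1,\quad\forall v\in\HH_1,
\end{equation}
where $C=C(r)$. Integrating $f'$ along the segment from $w$ to $u$, we deduce that
\begin{align}
\label{f2}
\|f(u)-f(w)\|&\leq C\|u-w\|_1,\\
\label{f3}
\|f(u)-f(w)-f'(w)(u-w)\|&\leq C\|u-w\|_1^2.
\end{align}
Let $F$ be the primitive of $f$ vanishing at zero. By \eqref{h-diss}, there is $\mu\in(0,\lambda_1)$ such that
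$f(s)s+\mu s^2$ and $2F(s)+\mu s^2$ are bounded below. Fix $0<\nu<1-\mu/\lambda_1$, and put
$$\Phi(u)=2\la F(u),1\ra-2\la g,u\ra+c_1.$$
For suitable $c_1,c_2>0$, the Poincar\'e and Young inequalities and \eqref{h-growth} give, for all $u\in\HH_1$,
\begin{gather}
\label{d1}
-(1-\nu)\|u\|_1^2\leq\Phi(u)\leq c_2(1+\|u\|_1^4),\\
\label{d2}
\la g-f(u),u\ra\leq(1-\nu)\|u\|_1^2+c_1.
\end{gather}
Since $f:\HH_1\to\HH$ is continuous, $\ddt\Phi(u)=2\la f(u)-g,u_t\ra$ along any solution.

\subsection{A technical lemma}
We fix once and for all
$$\delta=\min\Big\{\frac{\alpha}{4L},\frac{\nu\lambda_1}{\alpha}\Big\},$$
and associate with a function $y=y(t)$ the energy
$$E[y]=\|y\|_1^2+\eps\|y_t+\delta y\|^2.$$
As $\eps\delta^2\|y\|^2\leq\frac14\|y\|_1^2$, the triangle inequality yields
\begin{equation}
\label{equiv}
\tfrac14\|\{y,y_t\}\|_{\cH_t}^2\leq E[y]\leq\tfrac94\|\{y,y_t\}\|_{\cH_t}^2.
\end{equation}

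\begin{lemma}
\label{l-lin}
For $\phi\in\Co([\tau,T],\HH)$ and $z\in\cH_\tau$, the equation
$\eps y_{tt}+\alpha y_t+Ay=\phi$ has a unique solution on $[\tau,T]$ with initial datum $z$. It satisfies
\begin{gather}
\label{lin1}
\ddt\|\{y,y_t\}\|_{\cH_t}^2+2\alpha\|y_t\|^2\leq2\la\phi,y_t\ra,\\
\label{lin2}
\ddt E[y]+(2-\nu)\delta E[y]\leq2\la\phi,y_t+\delta y\ra.
\end{gather}
\end{lemma}

\begin{proof}
In an eigenbasis of $A$ the equation decouples into scalar linear ODEs.
Suppose first that only finitely many modes are present. Multiplication by $2p$, where $p=y_t+\delta y$, gives
\begin{equation}
\label{id}
\ddt E[y]+2\delta\|y\|_1^2+2(\alpha-\delta\eps)\la y_t,p\ra=\eps'\|p\|^2+2\la\phi,p\ra.
\end{equation}
Here $2\la y_t,p\ra=\|y_t\|^2+\|p\|^2-\delta^2\|y\|^2$ and $2\delta\eps\leq\alpha-\delta\eps\leq\alpha$, so that
$$2(\alpha-\delta\eps)\la y_t,p\ra\geq2\delta\eps\|p\|^2-\nu\delta\|y\|_1^2.$$
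Since $\eps'\leq0$, we get \eqref{lin2}. Identity \eqref{id} also holds with $0$ in place of $\delta$.
This gives \eqref{lin1}, and in turn
\begin{equation}
\label{lin3}
\|\{y(t),y_t(t)\}\|_{\cH_t}^2\leq\|z\|_{\cH_\tau}^2+\frac1{2\alpha}\int_\tau^t\|\phi(s)\|^2\,\dd s.
\end{equation}
In the general case, \eqref{lin3} shows that the partial sums of the expansion of $\{y,y_t\}$ are a Cauchy sequence in
$\Co([\tau,T],\HH_1\times\HH)$. Hence the solution exists, and both versions of \eqref{id}
pass to the limit in integral form.
\end{proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Well-Posedness}

\begin{proposition}
\label{p-wp}
Problem \eqref{P} has a unique global solution for every $z\in\cH_\tau$, and
$U(t,\tau)z=\{u(t),u_t(t)\}$ defines a process of continuous maps $\cH_\tau\to\cH_t$.
If $z\in\BB_\tau(R)$ and $t\geq\tau$, then
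\begin{equation}
\label{energy}
\nu\|U(t,\tau)z\|_{\cH_t}^2+2\alpha\int_\tau^t\|u_t(s)\|^2\,\dd s\leq R^2+c_2(1+R^4).
\end{equation}
\end{proposition}

\begin{proof}
Send $u$ to the solution $y$ of Lemma \ref{l-lin} with $\phi=g-f(u)$. By \eqref{f2} and \eqref{lin3},
this is a contraction on the ball of radius $R+1$ of $\Co([\tau,T],\HH_1)$, provided that
$T-\tau$ is small in terms of $R$. So a local solution exists. By \eqref{lin1},
$$\ddt\big[\|\{u,u_t\}\|_{\cH_t}^2+\Phi(u)\big]+2\alpha\|u_t\|^2\leq0.$$
Together with \eqref{d1}, this proves \eqref{energy}, and the solution is global.
Uniqueness and continuity follow from \eqref{lin3} for the difference of two solutions,
combined with \eqref{f2} and the Gronwall lemma.
\end{proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absorbing Sets}
\label{sec-absorb}

\noindent
We need no rate of absorption, so a barrier argument (cf.\ \cite{BP}) is enough.

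\begin{proposition}
\label{p-absorb}
There is $R_0>0$ such that, for every $R>0$ and some $\theta=\theta(R)\geq0$,
$$t-\tau\geq\theta\quad\Rightarrow\quad U(t,\tau)\BB_\tau(R)\subset\BB_t(R_0).$$
\end{proposition}

\begin{proof}
Let $\E=E[u]+\Phi(u)$. From \eqref{d1},
$$\nu E[u]\leq\E\leq E[u]+c_2(1+E[u]^2),$$
while \eqref{lin2} and \eqref{d2} give
$$\ddt\E\leq-(2-\nu)\delta E[u]+2\delta\la g-f(u),u\ra\leq-\nu\delta E[u]+2\delta c_1.$$
Hence there is $M>0$, independent of $\tau$ and $z$, such that $\ddt\E\leq-1$ whenever $\E\geq M$.
Consequently,
$$\E(t)\leq\max\{M,\,\E(\tau)-(t-\tau)\}.$$
In view of \eqref{equiv}, we can take $R_0=2\sqrt{M/\nu}$ and $\theta=\frac94R^2+c_2(1+R^4)$.
\end{proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence and Regularity of the Attractor}
\label{sec-main}

\noindent
We come to the theorem of Conti, Pata and Temam.

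\begin{theorem}
\label{MAIN}
Under the conditions of Section \ref{sec-eq}, the process $U(t,\tau):\cH_\tau\to\cH_t$ has a time-dependent
global attractor $\mathfrak A=\{\cA_t\}_{t\in\R}$. The attractor is invariant, and
$$\sup_{t\in\R}\,\sup_{z\in\cA_t}\|z\|_{\cH^1_t}<\infty.$$
\end{theorem}

By Proposition \ref{p-abs}, it suffices to show that the balls of $\cH^1_t$ of some fixed radius
are pullback attracting. This takes two lemmas.

\subsection{An approximate chain rule}
For $h>0$, we set
$$J=(I+hA)^{-1},\qquad B=AJ=h^{-1}(I-J).$$
On each $\HH_\sigma$, both $J$ and $hB$ are positive selfadjoint operators of norm at most one.
They commute with $A$, and act on pairs componentwise. The identity
$$\frac{\lambda}{1+h\lambda}=\frac{\lambda}{(1+h\lambda)^2}+\frac1h\Big(\frac{h\lambda}{1+h\lambda}\Big)^2,$$
applied to the eigenvalues of $A$, gives
\begin{equation}
\label{K}
\|B^{1/2}u\|_\sigma^2=\|Ju\|_{\sigma+1}^2+h^{-1}\|u-Ju\|_\sigma^2,\quad u\in\HH_\sigma,\ \sigma=0,1.
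\end{equation}

\begin{lemma}
\label{l-chain}
If $\|u\|_1\leq r$, then
$$\|Bf(u)-f'(u)Bu\|\leq C\|B^{1/2}u\|_1^2,$$
where $C=C(r)$ is independent of $h$.
\end{lemma}

\begin{proof}
Put $w=Ju$ and $v=u-w$, so that $\|w\|_1\leq r$ and $Bu=Aw=h^{-1}v$. Write
$$f(u)=f(w)+f'(w)v+\varrho.$$
As $w\in\HH_2$ and $f(0)=0$, we have $f(w)\in\HH_2$. The two expressions for $B$ then give
\begin{align*}
Bf(w)&=JAf(w)=J[f'(w)Aw]-J[f''(w)|\nabla w|^2],\\
B[f'(w)v]&=(I-J)[f'(w)Aw].
\end{align*}
When these are added, $J[f'(w)Aw]$ cancels. We are left with
$$Bf(u)-f'(u)Bu=B\varrho-h^{-1}[f'(u)-f'(w)]v-J[f''(w)|\nabla w|^2].$$
By \eqref{f3} and \eqref{f1}, the first two terms on the right have norm at most $Ch^{-1}\|v\|_1^2$.
The third has norm at most $\|f''(w)\|_{L^6}\|\nabla w\|_{L^6}^2\leq C\|w\|_2^2$.
The claim follows from \eqref{K}.
\end{proof}

\subsection{The main estimate}
From now on, $C$ denotes a generic constant depending only on $\Omega,\alpha,L,f,g$.
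In particular, it is independent of $h$, $t$, $\tau$ and $z$.

\begin{lemma}
\label{l-main}
For every $h>0$, $t\geq\tau$ and $z\in\BB_\tau(R_0)$,
$$\|B^{1/2}U(t,\tau)z\|_{\cH_t}^2\leq Ch^{-1}\e^{-\frac\delta2(t-\tau)}+C.$$
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{f2},
\begin{equation}
\label{bounds}
\|u(t)\|_1+\|f(u(t))\|+\int_\tau^\infty\|u_t(s)\|^2\,\dd s\leq C.
\end{equation}
Since $B^{1/2}$ is bounded and commutes with $A$, Lemma \ref{l-lin} applies to $y=B^{1/2}u$, with
$\phi=B^{1/2}[g-f(u)]$. Thus $E_h=E[B^{1/2}u]$ satisfies
\begin{equation}
\label{Eh}
\ddt E_h+\delta E_h\leq2\la g-f(u),Bu_t+\delta Bu\ra.
\end{equation}
We also have
\begin{equation}
\label{prod}
\ddt\la f(u),Bu\ra=\la Bf(u)+f'(u)Bu,u_t\ra.
\end{equation}
Indeed, with $\eta=u(s)-u(t)$, the increment of $\la f(u),Bu\ra$ from $t$ to $s$ equals
$$\Big\la Bf(u(s))+\int_0^1f'(u(t)+\xi\eta)Bu(t)\,\dd\xi,\ \eta\Big\ra,$$
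and the first entry converges in $\HH$ as $s\to t$, by \eqref{f1}--\eqref{f2} and because $Bu(t)\in\HH_1$.

We now introduce the functional
$$\Lambda=E_h+\la f(u)-2g,Bu\ra+\kappa.$$
By \eqref{K},
\begin{equation}
\label{Bu}
\|Bu\|^2=\|Ju\|_2^2\leq\|B^{1/2}u\|_1^2\leq E_h.
\end{equation}
So the middle term of $\Lambda$ is at most $C\sqrt{E_h}$ in modulus, and we can fix $0<\kappa\leq C$ such that
\begin{equation}
\label{LE}
\tfrac12E_h\leq\Lambda\leq\tfrac32E_h+2\kappa.
\end{equation}
Combining \eqref{Eh} and \eqref{prod}, we find
$$\ddt\Lambda+\delta\Lambda\leq\la f'(u)Bu-Bf(u),u_t\ra-\delta\la f(u),Bu\ra+\delta\kappa.$$
By Lemma \ref{l-chain}, \eqref{bounds}, \eqref{Bu} and \eqref{LE}, the right-hand side does not exceed
$C\|u_t\|\Lambda+C\sqrt\Lambda+C$. The Young inequality then leads to
$$\ddt\Lambda+\frac\delta2\Lambda\leq C\|u_t\|^2\Lambda+C.$$
The integral of $C\|u_t\|^2$ over any subinterval of $[\tau,\infty)$ is bounded by \eqref{bounds}.
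Hence the Gronwall lemma gives
$$\Lambda(t)\leq C\Lambda(\tau)\e^{-\frac\delta2(t-\tau)}+C.$$
Finally, \eqref{equiv} and \eqref{LE} show that $\|B^{1/2}U(t,\tau)z\|_{\cH_t}^2\leq8\Lambda(t)$ and
\[
\Lambda(\tau)\leq C\|B^{1/2}z\|_{\cH_\tau}^2+C\leq Ch^{-1}+C.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
Fix $t\geq\tau$ and $\zeta\in U(t,\tau)\BB_\tau(R_0)$. Lemma \ref{l-main} holds for every $h>0$,
and we choose
$$h=\e^{-\frac\delta2(t-\tau)}.$$
Applying \eqref{K} to the two components of $\zeta$, we obtain
$$\|J\zeta\|_{\cH^1_t}^2+\e^{\frac\delta2(t-\tau)}\|\zeta-J\zeta\|_{\cH_t}^2
=\|B^{1/2}\zeta\|_{\cH_t}^2\leq R_1^2,$$
with $R_1$ independent of $t$, $\tau$ and $\zeta$. Thus $\zeta$ lies within
$R_1\e^{-\frac\delta4(t-\tau)}$ of the set
$$K_t=\big\{z\in\cH^1_t:\,\|z\|_{\cH^1_t}\leq R_1\big\}.$$
For an arbitrary $R>0$, Proposition \ref{p-absorb} lets us restart from $\BB_{\tau+\theta}(R_0)$
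at time $\tau+\theta$, where $\theta=\theta(R)$. Therefore,
\begin{equation}
\label{exp}
\di_t(U(t,\tau)\BB_\tau(R),K_t)\leq R_1\e^{-\frac\delta4(t-\tau-\theta)},\quad\forall t\geq\tau+\theta.
\end{equation}
The sets $K_t$ are compact in $\cH_t$ and uniformly bounded, so $\{K_t\}_{t\in\R}\in\KK$.
Since the maps $U(t,\tau)$ are continuous, Proposition \ref{p-abs} provides the attractor and its invariance.
By minimality, $\cA_t\subset K_t$ for every $t\in\R$, which is the required bound.
\qed

\begin{remark}
The constants $R_1$, $\delta$ and $\theta$ in \eqref{exp} depend on $\eps$ only through the upper bound $L$.
As \eqref{h-eps} allows constant functions, the proof also covers the classical autonomous equation,
uniformly with respect to $\eps\in(0,L]$.
\end{remark}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
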